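\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\by}{\mathbf y}
\newcommand{\bn}{\mathbf n}
\newcommand{\D}{\mathbf D}
\newcommand{\T}{\mathbf T}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ap}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\XX}{\mathcal X}
\newcommand{\OO}{\mathcal O}
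\newcommand{\sE}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dH}{\,\mathrm d\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Arbitrary finite-dimensional dynamics in Cahn--Hilliard models for tumour growth and image inpainting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time behaviour of a Cahn--Hilliard--Brinkman (CHB) system for tumour growth and of the Cahn--Hilliard inpainting model of Bertozzi, Esedo\={g}lu and Gillette. Both are known to have stationary solutions, but it has remained open whether solutions converge to them and whether a Lyapunov functional exists. We answer both questions in the negative by showing that the models are dynamically universal: up to an arbitrarily small $C^r$ error, every smooth vector field on a ball of any dimension is the flow on a locally attracting invariant manifold. For the three-dimensional CHB system the equations are fixed once and for all, with the double obstacle, logarithmic or quartic potential and with rates subject to one explicit inequality. Only the domain and its boundary permeability are chosen. For the inpainting model on a square, with the logarithmic or quartic potential, any fidelity parameter and any sufficiently small interface width, only the damaged binary image is chosen. In particular, both models admit stable periodic orbits and hyperbolic strange attractors, and convergence fails on open sets of initial data.
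\end{abstract}

\section{Introduction}
The Cahn--Hilliard equation is a gradient flow, and this fact governs its long-time behaviour. In many applications a source term is added, and the free energy is then no longer monotone. In this paper we ask how much of the gradient-like behaviour survives, for two widely studied models of this type.

The first is the Cahn--Hilliard--Brinkman (CHB) model for tumour growth \cite{EG1,EG2,EL}. In a smooth bounded domain $\Omega\subset\R^3$ with boundary $\Sigma$ and outer unit normal $\bn$ it reads
\begin{subequations}\label{CHB}
\begin{align}
\dv(\bv)&=\alpha\Gamma(\varphi,\sigma),\\
-\dv(\T(\bv,p))+\nu\bv&=(\mu+\chi\sigma)\nabla\varphi,\\
\partial_t\varphi+\dv(\varphi\bv)-\Delta\mu&=\rho\Gamma(\varphi,\sigma),\\
\mu&=\psi'(\varphi)-\Delta\varphi-\chi\sigma,\\
0&=\Delta\sigma-h(\varphi)\sigma,
\end{align}
\end{subequations}
with the boundary conditions
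\begin{equation}\label{BC}
\partial_{\bn}\varphi=\partial_{\bn}\mu=0,\qquad \partial_{\bn}\sigma=K(1-\sigma),\qquad \T(\bv,p)\bn=\mathbf 0\qquad\text{on }\Sigma.
\end{equation}
Here $\varphi$ is the difference of the volume fractions of tumour and host cells, $\mu$ the chemical potential, $\sigma$ a nutrient, $\bv$ the velocity and $p$ the pressure. The stress is $\T=2\eta(\varphi)\D\bv+(\lambda(\varphi)\dv(\bv)-p)\mathbf I$, where $\D\bv$ is the symmetrised gradient. We take the proliferation and apoptosis law of \cite[Example 2.1]{EL} and a consumption rate proportional to the tumour fraction,
\begin{equation}\label{kin}
\Gamma(\varphi,\sigma)=\PP(1-\varphi^2)\sigma-\Ap\varphi,\qquad h(\varphi)=\CC(1+\varphi).
\end{equation}
The constants $\alpha$ and $\rho$ are the difference and the sum of the inverse densities of the two cell types. The potential $\psi$ is one of
\begin{align*}
\psi_{\mathrm{do}}(r)&=\tfrac12(1-r^2)+\mathbb I_{[-1,1]}(r),\qquad\qquad \psi_{\mathrm{qu}}(r)=(1-r^2)^2,\\
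\psi_{\log}(r)&=\tfrac\theta2\big((1+r)\log(1+r)+(1-r)\log(1-r)\big)+\tfrac{\theta_c}2(1-r^2),\quad 0<\theta<\theta_c.
\end{align*}

The second is the inpainting model of Bertozzi, Esedo\={g}lu and Gillette \cite{BEG1,BEG2}. Given a binary image $I:\Omega\setminus D\to\{-1,1\}$ with damaged region $D\subset\Omega$, one solves
\begin{equation}\label{INP}
\partial_t\varphi=\Delta\mu+\omega_0\one_{\Omega\setminus D}(I-\varphi),\qquad \mu=-\eps\Delta\varphi+\eps^{-1}\psi'(\varphi),
\end{equation}
with $\partial_{\bn}\varphi=\partial_{\bn}\mu=0$ on $\Sigma$. The restored image is meant to be the limit of $\varphi(t)$ as $t\to\infty$.

Let us recall what is known. Well-posedness of the CHB model with regular potentials is studied in \cite{EG1,EG2}. Ebenbeck and Lam \cite{EL} obtained global weak solutions and stationary solutions for $\psi_{\mathrm{do}}$ and $\psi_{\log}$, see also \cite{CGSS}. They note that no Lyapunov structure is apparent, and they construct the stationary solutions directly rather than as long-time limits. For tumour models that do dissipate an energy, global attractors and convergence to equilibrium are treated in \cite{CRW,FGR,GY}. Without such a structure, global attractors have been constructed for related systems \cite{MRS,SS}, but these results do not describe the dynamics on the attractor. The situation for \eqref{INP} is similar. Stationary solutions exist \cite{BHS,EL,GLS}, and there are finite-dimensional attractors for $\psi_{\mathrm{qu}}$ \cite{CFM}. The question of convergence to an equilibrium is raised, for instance, in the introduction of \cite{GLS}. To our knowledge neither a general convergence theorem nor a non-convergent solution has been obtained for either model.

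Our first contribution (Theorem \ref{thm:CHB}) is that the CHB model is as far from a gradient flow as possible. Fix the potential and all coefficients in \eqref{CHB} and \eqref{kin}, subject to $4\rho\Ap<\psi''(0)^2$. Then every finite-dimensional vector field is reproduced, to any accuracy, on an attracting invariant manifold, for a suitable domain $\Omega$ and constant $K$. Our second contribution (Theorem \ref{thm:INP}) is the same statement for \eqref{INP} on a square, with the image in the role of the domain. It follows that neither model admits a Lyapunov functional in general, and that every hyperbolic attractor occurs in both (Corollary \ref{cor}).

The idea of realising vector fields on centre manifolds of parabolic equations is due to Pol\'a\v{c}ik \cite{Pol}. Dancer and Pol\'a\v{c}ik \cite{DP} treat spatially homogeneous scalar equations by choosing both the domain and the nonlinearity. Vakulenko \cite{Vak1,Vak2} obtained attracting realisations for reaction-diffusion systems. We borrow from his work the principle that a fixed polynomial nonlinearity with an arbitrary linear part generates all dynamics through slow--fast reductions. The reduction of reaction-diffusion equations on dumbbell domains to ordinary differential equations goes back to \cite{HV,Mor}, and weak coupling of nearly critical units is familiar from neural networks \cite{HI}.

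The difficulty here is that the nonlinearities are prescribed, and that the natural perturbations of a homogeneous critical state act symmetrically on the critical modes, so that they produce only gradient dynamics at leading order. The main point of both proofs is to create an arbitrary antisymmetric linear part. For the CHB model we use domains made of chambers joined by short necks. A disturbance which passes first through a well-nourished chamber and then through a starved one is transmitted differently from one travelling the other way, and this is measured by a commutator of $3\times3$ matrices. For the inpainting model the antisymmetric part arises at second order, from the interaction between the density of known pixels and their mean colour.

Section \ref{sec:main} contains the precise statements, and section \ref{sec:crit} a criterion for universality. Theorems \ref{thm:CHB} and \ref{thm:INP} are proved in sections \ref{sec:CHB} and \ref{sec:INP}. In section \ref{sec:IM} we prove the version of the centre manifold theorem that is used throughout.

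\section{Main results}\label{sec:main}
\subsection{Notation and preliminaries}
We write $L^p=L^p(\Omega)$ and $H^1=H^1(\Omega)$, also for vector-valued functions, and $(\cdot,\cdot)$ for the $L^2$ product. The open unit ball of a Banach space $W$ is $B_W$, and $\|\cdot\|_{C^r}$ is the largest supremum norm of the derivatives of order at most $r$. Smooth means $C^\infty$. We denote by $A$ the operator $-\Delta$ with Neumann boundary conditions, also viewed as a map $H^1\to(H^1)^*$, and set
\[
\XX:=D\big((1+A)^{5/4}\big),\quad \|\varphi\|_\XX:=\|(1+A)^{5/4}\varphi\|_{L^2},\quad \OO:=\{\varphi\in\XX:\|\varphi\|_{L^\infty}<1\}.
\]
For the CHB model we assume the following.
\begin{enumerate}[label=$(\mathrm{A\arabic*})$,ref=$\mathrm{A\arabic*}$]
\item\label{A1} $\PP,\Ap,\CC,\nu>0$, $\chi\ge0$ and $|\alpha|<\rho$. The viscosities $\eta>0$ and $\lambda\geq0$ are smooth on $(-1,1)$.
\item\label{A2} $\psi\in\{\psi_{\mathrm{do}},\psi_{\log},\psi_{\mathrm{qu}}\}$ and $4\rho\Ap<\psi''(0)^2$.
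\end{enumerate}
The inequality in \eqref{A2} says that apoptosis does not suppress spinodal decomposition of the nutrient-free state $\varphi=0$. Apart from it, we only use that $\psi$ is smooth and even on $(-1,1)$ with $\psi''(0)<0\le\psi''''(0)$.

Given $\varphi\in\OO$, the Lax--Milgram theorem determines $\sigma\in H^1$, and then $\bv\in H^1$ with $\dv(\bv)=\alpha\Gamma(\varphi,\sigma)$, from
\begin{align}
\int_\Omega\nabla\sigma\cdot\nabla\zeta+h(\varphi)\sigma\zeta\dx+K\int_\Sigma(\sigma-1)\zeta\dH&=0,\label{w:nut}\\
\int_\Omega2\eta(\varphi)\D\bv:\D\bPhi+\nu\bv\cdot\bPhi-(A\varphi+\psi'(\varphi))\nabla\varphi\cdot\bPhi\dx&=0,\label{w:Br}
\end{align}
for all $\zeta\in H^1$ and all solenoidal $\bPhi\in H^1$. The pressure $p\in L^2$ is recovered from the surjectivity of $\dv:H^1\to L^2$. With
\[
\gamma(z,s):=(\rho-\alpha z)\Gamma(z,s),
\]
the system \eqref{CHB}--\eqref{BC} becomes
\begin{equation}\label{abstract}
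\partial_t\varphi+A^2\varphi=-A(\psi'(\varphi)-\chi\sigma)+\gamma(\varphi,\sigma)-\bv\cdot\nabla\varphi .
\end{equation}
The right-hand side is a smooth map $\OO\to(H^1)^*$, and $\XX$ is the fractional power space of exponent $\frac78$ for $A^2$ on $(H^1)^*$. Hence \eqref{abstract} generates a local semiflow on $\OO$, see \cite[Ch.~3]{Henry}, and the same holds for \eqref{INP}. By maximal regularity $\mu\in L^2_{\mathrm{loc}}(H^1)$ along orbits, so these are weak solutions in the sense of \cite{EL}. All solutions constructed below stay uniformly away from $\pm1$.

An \emph{attractor} of a local semiflow is a nonempty compact invariant set which is Lyapunov stable and attracts every point of a neighbourhood. In particular, orbits starting nearby are global.

\begin{defn}\label{def:real}
Let $Y$ be a $C^r$ vector field on an open set $U\subset\R^n$, $r\geq1$. A local semiflow \emph{realises} $Y$ if there are $\tau>0$ and a $C^r$ embedding $\Phi$ of $U$ into its phase space such that
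\begin{enumerate}
\item[$(\mathrm a)$] $t\mapsto\Phi(x(\tau t))$ is an orbit whenever $\dot x=Y(x)$;
\item[$(\mathrm b)$] $\Phi(\KK)$ is an attractor of the semiflow whenever $\KK\subset U$ is an attractor of $Y$.
\end{enumerate}
A family $\FF$ of local semiflows is \emph{universal} if for all $n,r\in\N$, every smooth vector field $X$ on $\R^n$, every ball $U\subset\R^n$ and every $\varrho>0$, some member of $\FF$ realises a vector field $Y$ on $U$ with $\|Y-X\|_{C^r(U)}<\varrho$.
\end{defn}

We use the following form of the centre manifold theorem, cf.~\cite[Sec.~6.1]{Henry}. Since our function spaces will vary, the dependence of the constants matters, and a proof is given in section \ref{sec:IM}.

\begin{lem}\label{lem:IM}
Let $\Lambda$ be a sectorial operator on a Banach space $Z$, and let $W\subset Z$ be a fractional power space such that, for some $M_0\geq1$, $\beta>0$ and all $t>0$,
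\begin{equation}\label{semi}
\|e^{-t\Lambda}\|_{W\to W}\le M_0e^{-\beta t},\qquad \|e^{-t\Lambda}\|_{Z\to W}\le M_0t^{-7/8}e^{-\beta t}.
\end{equation}
Let $U'\Subset U\subset\R^n$ be open and $r\geq1$. There is $\delta_0>0$, depending only on $M_0,\beta,U,U',r$, with the following property. If $f:U\times B_W\to\R^n$ and $G:U\times B_W\to Z$ have $C^{r+1}$ norms at most $\delta_0$, then there is $H:U'\to W$ with $\|H\|_{C^r}\le\frac14$ such that the system
\[
\dot x=f(x,w),\qquad \dot w+\Lambda w=G(x,w)
\]
realises the vector field $f(x,H(x))$ on $U'$, with $\Phi(x)=(x,H(x))$.
\end{lem}

\subsection{The tumour model}
\begin{thm}\label{thm:CHB}
Fix coefficients and a potential satisfying \eqref{A1} and \eqref{A2}. Then the family of semiflows generated by \eqref{CHB}--\eqref{kin}, as $\Omega$ ranges over the smooth bounded connected domains in $\R^3$ and $K$ over the positive constants, is universal.
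\end{thm}

Matched and unmatched densities are both allowed, chemotaxis may be present or absent, and there is no smallness assumption on the coupling with the flow.

\subsection{The inpainting model}
Let $\Omega=(0,\pi)^2$. We call $(D,I)$ a \emph{damaged binary image} if $D$, $\{I=1\}$ and $\{I=-1\}$ are unions of pixels of a uniform square grid on $\Omega$.

\begin{thm}\label{thm:INP}
Let $\psi\in\{\psi_{\log},\psi_{\mathrm{qu}}\}$. For every smooth vector field $X$ on $\R^n$, every ball $U\subset\R^n$, $r\in\N$ and $\varrho>0$ there is a constant $C$ with the following property. Whenever $0<\eps\le1/C$ and $\omega_0\geq C\eps$, there is a damaged binary image for which \eqref{INP} realises a vector field $Y$ on $U$ with $\|Y-X\|_{C^r(U)}<\varrho$.
\end{thm}

\subsection{Consequences for the long-time behaviour}
\begin{cor}\label{cor}
Let $\KK$ be a hyperbolic attractor without equilibria of a smooth vector field on $\R^n$, for instance a stable hyperbolic periodic orbit or a suspended Smale--Williams solenoid. The following holds for the CHB model under \eqref{A1}--\eqref{A2} with suitable $(\Omega,K)$. It also holds for \eqref{INP} with $\psi_{\log}$ or $\psi_{\mathrm{qu}}$, any $\omega_0>0$, any sufficiently small $\eps$ and a suitable damaged binary image.
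\begin{enumerate}
\item[$(\mathrm i)$] There is an attractor on which the semiflow is orbit equivalent to the flow on $\KK$.
\item[$(\mathrm{ii})$] For a nonempty open set of initial data in $\OO$ the solution is global and has no limit as $t\to\infty$, even in the sense of distributions.
\item[$(\mathrm{iii})$] No functional on $\OO$ is strictly decreasing along all non-stationary solutions.
\end{enumerate}
\end{cor}

\begin{proof}
Hyperbolic attractors persist, up to orbit equivalence, under $C^1$-small perturbations of the vector field \cite[Sec.~18.2]{KH}. So (i) follows from Theorems \ref{thm:CHB} and \ref{thm:INP} with $r=1$. An orbit in the basin of the attractor is precompact in $\XX$. If it had a distributional limit, it would converge in $\XX$ to an equilibrium on the attractor, and there is none. This gives (ii). Finally, a hyperbolic attractor without equilibria contains a periodic orbit, which gives (iii).
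\end{proof}

\begin{rem}
The realised dynamics is slow and of small amplitude, and the attractors are local. The domains in Theorem \ref{thm:CHB} are small and have many thin necks, and the images in Theorem \ref{thm:INP} are finely dithered. We make no claim about a prescribed domain, such as a ball, or a prescribed image. The proofs do not cover the two-dimensional CHB model, nor \eqref{INP} with $\psi_{\mathrm{do}}$.
\end{rem}

\section{A criterion for universality}\label{sec:crit}
For a family $\FF$, let $\RR(\FF)$ be the set of smooth vector fields $X$, defined on open subsets $U_0$ of finite-dimensional spaces, such that for all $U\Subset U_0$, $r\in\N$ and $\varrho>0$ some member of $\FF$ realises a field $Y$ on $U$ with $\|Y-X\|_{C^r(U)}<\varrho$. This set is closed under $C^\infty_{\mathrm{loc}}$ limits, and $\FF$ is universal if $\RR(\FF)$ contains every smooth field on every $\R^n$.

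We adopt the following convention. For maps of $(x,w)\in U\times B_W$ depending on a parameter $\delta\to0$, the symbols $O(\delta^a)$ and $o(1)$ refer to the $C^r$ norm \emph{for every $r$}. If needed, the target space is shown as a subscript.

\begin{lem}\label{lem:red}
Let $X$ be a smooth vector field on $U_0$. Suppose that for every $U\Subset U_0$ there are systems
\begin{equation}\label{sf}
\dot x=\tau_\delta\big(X(x)+o(1)\big),\qquad \dot w+\Lambda_\delta w=o_{Z_\delta}(1),\qquad (x,w)\in U\times B_{W_\delta},
\end{equation}
with $0<\tau_\delta\to0$, for which \eqref{semi} holds uniformly in $\delta$. Suppose that, up to a smooth change of coordinates and a constant rescaling of time, each of them is the restriction to an open set of a member of $\FF$ or of a field in $\RR(\FF)$. Then $X\in\RR(\FF)$.
\end{lem}

\begin{proof}
Fix $U'\Subset U$ and $r$. For small $\delta$, Lemma \ref{lem:IM} applies to \eqref{sf}. Since $\|H\|_{C^r}\le\frac14$, the realised field divided by $\tau_\delta$ tends to $X$ in $C^r(U')$. This settles the first case. In the second case, after shrinking $U$ and the ball slightly, some member of $\FF$ realises a field within $\delta\tau_\delta$ of \eqref{sf} in $C^{r+1}$. The same argument applies to this field, and it remains to note that properties (a) and (b) in Definition \ref{def:real} are preserved when embeddings are composed.
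\end{proof}

In finite dimensions, \eqref{semi} holds for any fixed matrix $\Lambda$ whose eigenvalues have positive real parts.

\begin{defn}
Let $E$ be a finite-dimensional space. A homogeneous polynomial map $F:E\to E$ of degree $d$ is \emph{$n$-rich} if there is a linear injection $\iota:\R^n\to E$ such that every homogeneous polynomial of degree $d$ on $\R^n$ equals $\ell\circ F\circ\iota$ for some $\ell\in E^*$ with $\ell\circ\iota=0$.
\end{defn}

\begin{prop}\label{prop:crit}
Let $d\geq2$. Suppose that for every $n$ there is an $n$-rich map $F:E\to E$ of degree $d$ such that $F+M\in\RR(\FF)$ for all linear $M:E\to E$. Then $\FF$ is universal.
\end{prop}

\begin{proof}
Each of the three steps is an application of Lemma \ref{lem:red}.

\emph{Step 1.} Let $X_d$ be a homogeneous field of degree $d$ on $\R^n$ and let $B$ be linear. There is a linear map $\Pi:E\to\R^n$ with $\Pi\iota=\mathrm{id}$ and $\Pi F(\iota x)=X_d(x)$. Indeed, take any left inverse of $\iota$ and correct its components by functionals vanishing on the range of $\iota$. Put $M=\iota B\Pi-\delta^{-2}(1-\iota\Pi)$. In the coordinates $z=\iota x+\delta w$, $w\in\ker\Pi$, the equation $\dot z=\delta^2(F(z)+Mz)$ reads
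\[
\dot x=\delta^2\big(X_d(x)+Bx+O(\delta)\big),\qquad \dot w+w=O(\delta).
\]
Hence $X_d+B\in\RR(\FF)$, in every dimension.

\emph{Step 2.} Let $X$ be a polynomial field of degree at most $d$. By Step 1, $\RR(\FF)$ contains the system $\dot x=\delta x_0^dX(x/x_0)$, $\dot x_0=x_0-x_0^d$. Setting $x_0=1+\delta w$ gives $\dot x=\delta(X(x)+O(\delta))$ and $\dot w+(d-1)w=O(\delta)$. Hence $X\in\RR(\FF)$.

\emph{Step 3.} Suppose $\RR(\FF)$ contains all polynomial fields of degree at most $j$, where $j\geq2$, and let $X$ have degree $j+1$. Write $X(x)=X_2(x,\pi(x))$, where $\pi(x)$ lists the monomials of degree at most $j$ and $X_2$ has degree at most two. The system $\dot x=\delta^2X_2(x,y)$, $\dot y=\pi(x)-y$ belongs to $\RR(\FF)$. Setting $y=\pi(x)+\delta w$ gives $\dot x=\delta^2(X(x)+O(\delta))$ and $\dot w+w=O(\delta)$. By induction $\RR(\FF)$ contains all polynomial fields, and these are dense in $C^\infty_{\mathrm{loc}}$.
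\end{proof}

Let $\R^m_0$ be the space of vectors in $\R^m$ with zero sum, and $\Pi_0$ the orthogonal projection onto it. Powers of vectors are taken componentwise.

\begin{lem}\label{lem:rich}
Given $n$, the maps $z\mapsto\Pi_0(z^2)$ on $\R^m_0$ and $z\mapsto3|z|^2z-\frac34z^3$ on $\R^m$ are $n$-rich for all large $m$.
\end{lem}

\begin{proof}
Choose linear forms $\ell_1,\dots,\ell_L$ on $\R^n$ whose $d$-th powers span the homogeneous polynomials of degree $d$, and let $m>2L$. These forms have no common zero except the origin. For $d=2$ take $\iota=(\ell_1,\dots,\ell_L,-\ell_1,\dots,-\ell_L,0,\dots,0)$. The functional $z_j+z_{L+j}-2z_m$ vanishes on the range of $\iota$ and maps $F\circ\iota$ to $2\ell_j^2$. For $d=3$ take $\iota=(\ell_1,\dots,\ell_L,2\ell_1,\dots,2\ell_L,0,\dots,0)$. The functional $z_{L+j}-2z_j$ vanishes on the range of $\iota$ and maps $F\circ\iota$ to $-\frac92\ell_j^3$.
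\end{proof}

\section{Proof of Theorem \ref{thm:CHB} -- The tumour model}\label{sec:CHB}
A \emph{network} consists of $N$ nodes, weights $a_{ij}=a_{ji}\geq0$ for $i\ne j$, and supply rates $k_i>0$. With the graph Laplacian $(\LL z)_i=\sum_{j\neq i}a_{ij}(z_i-z_j)$, and with nonlinear functions acting componentwise, we consider
\begin{equation}\label{net}
\dot z=-\LL\mu+\gamma(z,s),\qquad \mu=\LL z+\psi'(z)-\chi s,\qquad \LL s+h(z)s=k(1-s).
\end{equation}
The last two equations determine $s$ and $\mu$ as smooth functions of $z\in(-1,1)^N$ and of the parameters. So \eqref{net} defines a vector field on $(-1,1)^N$, which we call a \emph{network field}. Let $\FF$ be the family in Theorem \ref{thm:CHB}. By Proposition \ref{prop:crit} and Lemma \ref{lem:rich}, the theorem follows from the next two results.

\begin{prop}\label{prop:net}
If $\RR(\FF)$ contains all network fields, then there is $c_3\neq0$ such that it contains $x\mapsto c_3\Pi_0(x^2)+Mx$ for all $m\geq2$ and all linear maps $M$ on $\R^m_0$.
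\end{prop}

\begin{prop}\label{prop:dom}
$\RR(\FF)$ contains all network fields.
\end{prop}

\subsection{Isolated nodes}
With $\bu_i=(z_i,\mu_i,s_i)^\top$ we write \eqref{net} as
\begin{equation}\label{DAE}
\sE\dot\bu_i=R_{k_i}(\bu_i)-(\LL\bu)_i,\qquad
\sE\bu=\begin{pmatrix}0\\z\\0\end{pmatrix},\quad
R_k(\bu)=\begin{pmatrix}\mu-\psi'(z)+\chi s\\ \gamma(z,s)\\ k(1-s)-h(z)s\end{pmatrix}.
\end{equation}
Note that the second derivative $D^2R$ does not depend on $k$. For $s\in[0,1]$ let $z(s)\in[0,1)$ be the root of $\Gamma(\cdot,s)$, and for $s<1$ put $k(s)=h(z(s))s/(1-s)$. This gives an equilibrium of an isolated node with supply rate $k(s)$. At this equilibrium
\[
\gamma_z=-(\rho-\alpha z)(2\PP zs+\Ap)<0,\qquad \gamma_s=(\rho-\alpha z)\PP(1-z^2)>0,
\]
and the Jacobian of $R_k$ is
\[
J(s)=\begin{pmatrix}-\psi''&1&\chi\\ \gamma_z&0&\gamma_s\\ -\CC s&0&-(k+h)\end{pmatrix}.
\]
For $\kappa\geq0$, eliminating the last two components of $\by$ from $\sE\dot\by=(J(s)-\kappa)\by$ gives $\dot y_1=g(s,\kappa)y_1$, where
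\[
g(s,\kappa)=-\kappa^2-\psi''\kappa+\gamma_z-\frac{\CC s(\chi\kappa+\gamma_s)}{\kappa+k+h}.
\]
Thus $g(s,0)<0$, and $g(s,\kappa)\to-\infty$ as $\kappa\to\infty$. If $g(s,\kappa)=0$, then $J(s)-\kappa$ has rank two, with right and left null vectors
\begin{equation}\label{null}
\xi=(1,\ \kappa+\psi''-\chi\xi_3,\ \xi_3)^\top,\quad \xi_3=\frac{-\CC s}{\kappa+k+h},\qquad
\xi^*=\Big(\kappa,\ 1,\ \frac{\chi\kappa+\gamma_s}{\kappa+k+h}\Big).
\end{equation}
They satisfy $\xi^*\sE\xi=1$.

\begin{lem}\label{lem:node}
There are $s_0,s_1,s_2\in(0,1)$ and $\kappa,c>0$ such that
\[
g(s_0,\kappa)=0,\qquad \partial_\kappa g(s_0,\kappa)\ne0,\qquad g(s_1,c)<0,\qquad g(s_2,c)<0,
\]
and such that the vectors \eqref{null} at $(s_0,\kappa)$ and the matrices $G_j=(c-J(s_j))^{-1}$ satisfy
\[
\xi^*\xi\neq0,\qquad q:=\xi^*D^2R[\xi,\xi]\neq0,\qquad \xi^*(G_1G_2-G_2G_1)\xi\neq0.
\]
\end{lem}

\begin{proof}
By \eqref{A2}, $g(0,\kappa)=-\kappa^2-\psi''(0)\kappa-\rho\Ap$ has two simple positive roots $\kappa_\pm$. They continue smoothly to simple roots $\kappa_\pm(s)$ for small $s$. At $s=0$ we have $\xi^*\xi=2\kappa_\pm+\psi''(0)\neq0$. Along either branch,
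\[
q=-\kappa\psi'''+\gamma_{zz}+2\gamma_{zs}\xi_3-2\CC\xi_3\xi_3^*.
\]
At $s=0$ this equals $2\alpha\Ap$, so $q\ne0$ for small $s$ if $\alpha\neq0$. If $\alpha=0$, then $z(s)=\PP s/\Ap+O(s^2)$, $\gamma_{zz}=-2\rho\PP s$ and $\gamma_{zs}=O(s)$. Therefore, with $\kappa=\kappa_\pm$,
\begin{align*}
\lim_{s\to0}\frac qs&=-\kappa\psi''''(0)\frac{\PP}{\Ap}-2\rho\PP+\frac{2\CC^2(\chi\kappa+\rho\PP)}{(\kappa+\CC)^2}\\
&=\frac{\kappa}{(\kappa+\CC)^2}\Big[2\chi\CC^2-2\rho\PP(\kappa+2\CC)-\psi''''(0)\frac{\PP}{\Ap}(\kappa+\CC)^2\Big].
\end{align*}
The bracket is strictly decreasing in $\kappa>0$, so it is nonzero for at least one of the two roots. In all cases we can therefore fix a branch and a small $s_0>0$ such that $\partial_\kappa g$, $\xi^*\xi$ and $q$ are nonzero. Note that $\xi_3\neq0$.

Let $E_{33}=\diag(0,0,1)$. As $s_1\to1$ we have $k(s_1)\to\infty$ and $J(s_1)/k(s_1)\to-E_{33}$. Letting also $s_2\to0$, we find for the commutator
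\[
\frac{\xi^*[J(s_1),J(s_2)]\xi}{k(s_1)}\ \to\ -\xi^*[E_{33},J(0)]\xi=(\chi\kappa+\rho\PP)\xi_3\neq0.
\]
Fix $s_1,s_2\in(0,1)$ for which the left-hand side is nonzero. By the Neumann series, $[G_1,G_2]=c^{-4}[J(s_1),J(s_2)]+O(c^{-5})$, so every large $c$ has the required properties.
\end{proof}

\subsection{Proof of Proposition \ref{prop:net}}
\paragraph{A critical cell.} A \emph{cell} has three nodes $0,1,2$ with supply rates $k(s_0),k(s_1),k(s_2)$. Node $0$ is joined to each of the others with a weight $a$. For $a=0$ the cell has an equilibrium at which the network field has Jacobian $\diag(g(s_j,0))$. For small $a>0$ it continues to a linearly stable equilibrium. Let $\mathbb J$ be the $9\times9$ Jacobian of the right-hand side of \eqref{DAE} there, and let $\mathbb K=\diag(\kappa,c,c)$, with $3\times3$ scalar blocks.

Eliminating $\mu$ and $s$ from $\sE\dot\by=(\mathbb J-\mathbb K)\by$ leaves a linear equation on $\R^3$. For $a=0$ its matrix is $\diag(g(s_0,\kappa),g(s_1,c),g(s_2,c))$. As $\partial_\kappa g\neq0$, we can adjust $\kappa$ smoothly with $a$ so that zero remains a simple eigenvalue, while the other two eigenvalues have negative real parts. Then $\mathbb J-\mathbb K$ has right and left null vectors $\Xi=(\Xi_0,\Xi_1,\Xi_2)$ and $\Xi^*$, smooth in $a$, with $\Xi^*\sE\Xi=1$, which reduce to $(\xi,0,0)$ and $(\xi^*,0,0)$ at $a=0$. For $j=1,2$, the $j$-th block row of $(\mathbb J-\mathbb K)\Xi=0$ reads $(J(s_j)-c+O(a))\Xi_j+a\Xi_0=0$, and similarly for $\Xi^*$. Hence
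\[
\Xi_j=aG_j\xi+O(a^2),\qquad \Xi_j^*=a\xi^*G_j+O(a^2),\qquad j=1,2.
\]
By Lemma \ref{lem:node} we can fix $a>0$ so small that the three numbers
\begin{align*}
c_1&:=\Xi_0^*\Xi_0=\xi^*\xi+O(a),\\
c_2&:=\Xi_1^*\Xi_2-\Xi_2^*\Xi_1=a^2\xi^*[G_1,G_2]\xi+O(a^3),\\
c_3&:=\tfrac12\Xi^*D^2R[\Xi,\Xi]=\tfrac12q+O(a)
\end{align*}
are nonzero.

\paragraph{Coupling the cells.} Let $S$ be a symmetric and $T$ an antisymmetric $m\times m$ matrix, both with zero row sums, and let $b>m\max|T_{ij}|$. Take $m$ cells, with nodes $(i,0),(i,1),(i,2)$ for $1\le i\le m$, and add the following weights:
\[
\begin{array}{ll}
\kappa/m+\delta S_{ij}&\text{between $(i,0)$ and $(j,0)$, for $i\ne j$},\\[2pt]
c/m&\text{between $(i,1)$ and $(j,1)$, and between $(i,2)$ and $(j,2)$, for $i\neq j$},\\[2pt]
\delta(b/m+T_{ij})&\text{between $(i,1)$ and $(j,2)$, for all $i,j$}.
\end{array}
\]
They are positive for small $\delta>0$. On states independent of $i$ the network acts as a single cell with an extra weight $\delta b$ between nodes $1$ and $2$, because $T$ has zero row and column sums. So there is an equilibrium $\bu^\delta$, independent of $i$, which is a smooth function of $\delta b$ alone.

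At $\delta=0$ the linearisation is
\[
\sE\dot\by_i=\mathbb J\by_i-\mathbb K(\by_i-\bar\by),\qquad \by_i\in\R^9,\quad \bar\by=\frac1m\sum_j\by_j.
\]
It splits into the stable equation for $\bar\by$ and $m-1$ copies of the critical cell. Hence the Jacobian $L_0$ of the network field has the kernel $\{(x_i\Xi^z)_i:x\in\R^m_0\}$, where $\Xi^z\in\R^3$ collects the $z$-components of $\Xi$. The condition $\Pi_0(\Xi^*\sE\by_i)_i=0$ involves only $z$-components and defines an invariant complement $W$, on which $L_0$ is stable. We introduce coordinates $(x,w)\in\R^m_0\times W$ by
\[
z_i=z^\delta+\delta\big(x_i\Xi^z+\sqrt\delta\,w_i\big).
\]
The variable $\tilde z=(z-z^\delta)/\delta$ satisfies $\dot{\tilde z}=L_0\tilde z+O(\delta)$, and so
\begin{equation}\label{net:fast}
\dot w-L_0w=O(\sqrt\delta).
\end{equation}
Since $\mu$ and $s$ are smooth functions of $(z,\delta)$, the vector $\by=(\bu-\bu^\delta)/\delta$ satisfies $\by_i=x_i\Xi+O(\sqrt\delta)$. Taylor expansion of \eqref{DAE} now gives
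\[
\sE\dot\by_i=\mathbb J\by_i-\mathbb K(\by_i-\bar\by)+\delta\left[bx_i\mathbf r+\begin{pmatrix}(Sx)_i\,\Xi_0\\ (Tx)_i\,\Xi_2\\ -(Tx)_i\,\Xi_1\end{pmatrix}+\frac{x_i^2}2D^2R[\Xi,\Xi]\right]+O(\delta^{3/2}).
\]
Here $\mathbf r\in\R^9$ accounts for the weights $\delta b/m$ and for the shift of the equilibrium, and it is independent of $b$, $S$ and $T$. We multiply by $\Xi^*$ and subtract the mean over $i$. The left-hand side becomes $\dot x_i$, and the first two terms on the right give $\Xi^*(\mathbb J-\mathbb K)(\by_i-\bar\by)=0$. With $c_0=\Xi^*\mathbf r$ we obtain
\begin{equation}\label{net:slow}
\dot x=\delta\big((bc_0+c_1S+c_2T)x+c_3\Pi_0(x^2)+O(\sqrt\delta)\big).
\end{equation}
Given $M$, we choose $T$ so that $c_2T$ is the antisymmetric part of $M$. We then choose $b$, and finally $S$, so that $bc_0+c_1S$ is the symmetric part of $M$ on $\R^m_0$. Lemma \ref{lem:red} applied to \eqref{net:fast}--\eqref{net:slow} completes the proof. \qed

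\subsection{Approximating domains and their properties}
We turn to Proposition \ref{prop:dom}. Since $\RR(\FF)$ is closed, we may assume that $a_{ij}=n_{ij}/n_0$ with positive integers $n_{ij}$ and $n_0$. From now on $C$ denotes constants independent of $\delta$.

\begin{lem}\label{lem:dom}
There are $K_0>0$ and, for small $\delta>0$, smooth connected domains $\Omega_\delta$ contained in a fixed ball of $\R^3$, on which the following holds.
\begin{enumerate}
\item[$(\mathrm a)$] We have
\begin{gather*}
\|u\|_{L^6}+\|u\|_{L^2(\Sigma)}\le C\|u\|_{H^1},\qquad \|\bv\|_{L^6}\le C\big(\|\D\bv\|_{L^2}+\|\bv\|_{L^2}\big),\\
\|u\|_{L^\infty}\le C\|(1+A)u\|_{L^2},\qquad \|u\|_{L^3}\le C\|(1+A)^{1/4}u\|_{L^2}.
\end{gather*}
\item[$(\mathrm b)$] The first $N$ eigenvalues of $A$ are at most $C\delta$, and the others are at least $1/C$. We denote the corresponding spectral projections by $P$ and $Q=1-P$.
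\item[$(\mathrm c)$] There is a partition of $\Omega_\delta$ into $N$ sets of volume $1+O(\delta)$, with indicator functions $\one_i$, and a basis $e_1,\dots,e_N$ of the range of $P$, such that
\begin{gather*}
\textstyle\sum_ie_i=1,\qquad e_i\geq-C\delta,\qquad \|e_i-\one_i\|_{L^2}+\|\nabla e_i\|_{L^{6/5}}\le C\delta,\\
(\nabla e_i,\nabla e_j)=\delta\LL_{ij}+O(\delta^2),\qquad K_0\int_\Sigma e_ie_j\dH=\diag(k)_{ij}+O(\delta).
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Chambers.} We first construct disjoint smooth bounded domains $\Omega^1,\dots,\Omega^N$ of unit volume with $K_0|\partial\Omega^i|=k_i$, such that for every pair $i\ne j$ some ball centred on $\{x_3=0\}$ has one half in $\Omega^i$ and the other in $\Omega^j$. The sets
\[
\big([2i,2i+1]\times[0,2N+3]\times[0,1]\big)\cup\big([0,2N+3]\times[2i,2i+1]\times[-1,0]\big)
\]
have disjoint connected interiors, and any two touch along squares in $\{x_3=0\}$. In each we choose a smooth subdomain that contains the required half-balls and has a flat piece of boundary in $\{x_3=1\}$. Raising these pieces to graphs of nonnegative bump functions makes all volumes equal. Adding oscillations of zero mean to the bumps keeps the volumes fixed and gives the areas any sufficiently large values, which we take proportional to $k_i$. A dilation normalises the volumes.

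\emph{Necks.} Fix a smooth domain $\NN\supset\{|y_3|>1\}$ which agrees with $\{|y_3|>1\}$ outside the ball $B_4$ and for which $\NN'=\NN\cap B_5$ is connected. Put $\NN''=B_5\cap\{y_3>1\}$. The Poincar\'e, Korn, Sobolev and trace inequalities on the Lipschitz domain $\NN'$ give
\begin{equation}\label{neck}
\begin{aligned}
\|u\|_{L^6(\NN')}+\|u\|_{L^4(\partial\NN')}&\le C\big(\|\nabla u\|_{L^2(\NN')}+\|u\|_{L^6(\NN'')}\big),\\
\|\bv\|_{L^6(\NN')}&\le C\big(\|\D\bv\|_{L^2(\NN')}+\|\bv\|_{L^6(\NN'')}\big).
\end{aligned}
\end{equation}
Both are invariant under dilations. Let $\Theta$ minimise the Dirichlet integral on $\NN$ among functions for which $\vartheta:=\Theta-\one_{\{y_3>0\}}$ lies in $L^6(\NN)$. It exists by \eqref{neck} and the Sobolev inequality in half-spaces. It is harmonic with zero normal derivative, $0\le\Theta\le1$, and $c_*:=\int_\NN|\nabla\Theta|^2>0$. After even reflection in the planes $y_3=\pm1$, each end of $\vartheta$ is an $L^6$ harmonic function outside a ball. Hence
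\begin{equation}\label{decay}
|\vartheta(y)|\le C(1+|y|)^{-1},\qquad |\nabla\Theta(y)|\le C(1+|y|)^{-2}.
\end{equation}

Let $\ell=\delta/(n_0c_*)$ and $\Omega^i_\delta=\{x\in\Omega^i:\operatorname{dist}(x,\partial\Omega^i)>\ell\}$. For each pair $i\neq j$ fix $n_{ij}$ distinct points $x_e$ in the common flat disc of $\partial\Omega^i$ and $\partial\Omega^j$. We define
\[
\Omega_\delta=\bigcup_i\Omega^i_\delta\ \cup\ \bigcup_e\,(x_e+\ell\NN'),
\]
which is smooth and connected for small $\delta$. Let $\one_i$ be the indicator function of $\Omega^i\cap\Omega_\delta$.

\emph{Proof of} (a). Each $\Omega_\delta^i$ is the image of $\Omega^i$ under a diffeomorphism that tends to the identity in $C^1$. So the Sobolev, trace, Korn and Poincar\'e inequalities hold uniformly on $\Omega^i_\delta$. Together with the dilated form of \eqref{neck} this gives the first two inequalities. The third follows by Stampacchia's truncation argument, which uses only the Sobolev constant and the volume. The fourth follows by interpolation between $L^2$ and $D((1+A)^{1/2})=H^1\subset L^6$.

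\emph{Proof of} (b) \emph{and} (c). Fix a cutoff $0\le\zeta\le1$ with small support, equal to one near the origin and independent of $x_3$ for small $|x_3|$. Set
\[
\phi_i(x)=\one_i(x)+\sum_e\pm\,\zeta(x-x_e)\,\vartheta\Big(\frac{x-x_e}\ell\Big).
\]
The sum runs over the necks adjacent to $\Omega^i$, with the sign $+$ if $\Omega^i$ lies above $x_e$ and $-$ otherwise. These functions are smooth, nonnegative, satisfy the Neumann condition and add up to one. Moreover, $\Delta\phi_i$ is supported where $\nabla\zeta(\cdot-x_e)\ne0$. By \eqref{decay},
\[
\|\phi_i-\one_i\|_{L^2}+\|\phi_i-\one_i\|_{L^1(\Sigma)}+\|\nabla\phi_i\|_{L^{6/5}}+\|A\phi_i\|_{L^2}\le C\delta.
\]
Each neck carries the Dirichlet integral $\ell c_*+O(\delta^2)=\delta/n_0+O(\delta^2)$, so $(\nabla\phi_i,\nabla\phi_j)=\delta\LL_{ij}+O(\delta^2)$. The min-max principle now bounds the first $N$ eigenvalues by $C\delta$.

If $u$ has zero mean on every $\Omega^i_\delta$, then $\|u\|_{L^2}\le C\|\nabla u\|_{L^2}+C\delta\|u\|_{L^6}$, since the necks have volume $O(\delta^3)$. By (a) we get $\|u\|_{L^2}\le C\|\nabla u\|_{L^2}$ on a subspace of codimension $N$. This proves (b).

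Finally put $e_i=P\phi_i$. By (b), $\|(1+A)(\phi_i-e_i)\|_{L^2}\le C\|A\phi_i\|_{L^2}\le C\delta$. Hence $\phi_i-e_i$ is $O(\delta)$ in $L^\infty\cap H^1$. Since $P1=1$ and $(\nabla e_i,\nabla e_j)=(\nabla\phi_i,\nabla\phi_j)-(\nabla Q\phi_i,\nabla Q\phi_j)$, all assertions in (c) follow.
\end{proof}

\subsection{Uniform estimates}
We consider the CHB model with $\Omega=\sqrt\delta\,\Omega_\delta$ and $K=\sqrt\delta K_0$. We dilate back to $\Omega_\delta$ and divide the velocity by $\sqrt\delta$. Then \eqref{w:nut}--\eqref{abstract} become
\begin{gather}
\partial_t\varphi=-\delta^{-1}A\mu+\gamma(\varphi,\sigma)-\bv\cdot\nabla\varphi,\qquad \mu=\delta^{-1}A\varphi+\psi'(\varphi)-\chi\sigma,\label{r:CH}\\
\int_{\Omega_\delta}\delta^{-1}\nabla\sigma\cdot\nabla\zeta+h(\varphi)\sigma\zeta\dx+K_0\int_\Sigma(\sigma-1)\zeta\dH=0,\label{r:nut}\\
\int_{\Omega_\delta}2\eta(\varphi)\D\bv:\D\bPhi+\delta\nu\bv\cdot\bPhi\dx=\int_{\Omega_\delta}\big(\delta^{-1}A\varphi+\psi'(\varphi)\big)\nabla\varphi\cdot\bPhi\dx,\label{r:Br}
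\end{gather}
with $\dv(\bv)=\alpha\Gamma(\varphi,\sigma)$ and solenoidal $\bPhi$. Let $W=Q\XX$ and $Z=Q(H^1)^*$. By Lemma \ref{lem:dom}(b) and the spectral theorem, $\Lambda=A^2$ satisfies \eqref{semi} uniformly in $\delta$. For $U\Subset(-1,1)^N$ we use the coordinates
\[
\varphi=\sum_iz_ie_i+\delta w,\qquad (z,w)\in U\times B_W.
\]
Recall that all $O$-terms include derivatives with respect to $(z,w)$.

\paragraph{Phase field estimates.} By Lemma \ref{lem:dom}, for small $\delta$ the values of $\varphi$ lie in a fixed compact subinterval of $(-1,1)$. The Gram matrix of the $e_i$ is the identity up to $O(\delta)$, and so
\begin{equation}\label{Ae}
\delta^{-1}Ae_j=\sum_i(\LL_{ij}+O(\delta))e_i.
\end{equation}
As $\|Aw\|_{L^3}\le C\|w\|_\XX$, we obtain
\begin{equation}\label{e:phi}
\nabla\varphi=O_{L^2}(\sqrt\delta),\qquad \nabla\varphi=O_{L^{6/5}}(\delta),\qquad \delta^{-1}A\varphi=O_{L^3}(1).
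\end{equation}
The difference $\varphi-\sum z_i\one_i$ is linear in $(z,w)$, and it is $O_{L^2}(\delta)$ and $O_{L^\infty}(1)$. Hence every smooth function $f$ on $(-1,1)$ satisfies
\begin{equation}\label{e:f}
f(\varphi)=O_{L^\infty}(1),\qquad f(\varphi)=\sum_if(z_i)\one_i+O_{L^2}(\delta),\qquad \nabla f(\varphi)=O_{L^2}(\sqrt\delta).
\end{equation}

\paragraph{Nutrient estimates.} Equip $H^1$ with the norm $(\delta^{-1}\|\nabla\sigma\|_{L^2}^2+\|\sigma\|_{L^2}^2)^{1/2}$. The bilinear form in \eqref{r:nut} is uniformly coercive, as $h(\varphi)\geq1/C$. By \eqref{e:f} and the trace inequality, it is uniformly bounded together with all its derivatives in $(z,w)$. So $\sigma=O(1)$ in this norm, and Lemma \ref{lem:dom}(b) gives
\begin{equation}\label{e:sig}
\nabla\sigma=O_{L^2}(\sqrt\delta),\qquad \sigma=\sum_i\tilde s_ie_i+Q\sigma,\qquad \tilde s=O(1),\qquad Q\sigma=O_{H^1}(\sqrt\delta).
\end{equation}
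We test \eqref{r:nut} with $e_j$ and use $(\nabla Q\sigma,\nabla e_j)=0$, $\sum e_i=1$, \eqref{e:f} and Lemma \ref{lem:dom}(c). The result is $\LL\tilde s+h(z)\tilde s=k(1-\tilde s)+O(\sqrt\delta)$. If $s=s(z)$ is the function defined by \eqref{net}, it follows that
\begin{equation}\label{e:s}
\sigma=\sum_is_i(z)\one_i+O_{L^2}(\sqrt\delta).
\end{equation}

\paragraph{Velocity estimates.} Let $\bv_0$ be the gradient of the Newtonian potential of $\alpha\Gamma(\varphi,\sigma)$ extended by zero, with the sign chosen so that $\dv(\bv_0)=\alpha\Gamma$ in $\Omega_\delta$. Then $\bv_0=O_{H^1}(1)$. Equip the solenoidal fields with the norm $\|\bPhi\|_\delta=(\|\D\bPhi\|_{L^2}^2+\delta\|\bPhi\|_{L^2}^2)^{1/2}$. The bilinear form in \eqref{r:Br} is uniformly coercive, and uniformly bounded with all derivatives. By Lemma \ref{lem:dom}(a), $\|\bPhi\|_{L^6}\le C\delta^{-1/2}\|\bPhi\|_\delta$. By \eqref{e:phi} and H\"older's inequality the force in \eqref{r:Br} is $O_{L^{6/5}}(\sqrt\delta)$, so it is $O(1)$ in the dual norm. Thus $\bv-\bv_0=O(1)$ in $\|\cdot\|_\delta$, and $\bv=O_{L^6}(\delta^{-1/2})$. Using \eqref{e:phi} once more,
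\begin{equation}\label{e:v}
\bv\cdot\nabla\varphi=O_{L^1}(\sqrt\delta),\qquad \bv\cdot\nabla\varphi=O_{L^{3/2}}(1).
\end{equation}

\subsection{Passing to the limit}
Applying $\delta Q$ to \eqref{r:CH} gives
\begin{equation}\label{dom:fast}
\delta^2\dot w+A^2w=-QA\big(\psi'(\varphi)-\chi\sigma\big)+\delta Q\big(\gamma(\varphi,\sigma)-\bv\cdot\nabla\varphi\big)=O_Z(\sqrt\delta).
\end{equation}
Here we used $\|Au\|_{(H^1)^*}\le\|\nabla u\|_{L^2}$, the estimates \eqref{e:f}, \eqref{e:sig} and \eqref{e:v}, and the uniform embedding $L^{3/2}\subset(H^1)^*$.

Next we test \eqref{r:CH} with $e_j$. Since $(Aw,e_i)=0$ and $\gamma$ is affine in $\sigma$, \eqref{e:f} and \eqref{e:s} give
\begin{align*}
(\mu,e_i)&=\big(\LL z+\psi'(z)-\chi s(z)\big)_i+O(\sqrt\delta),\\
(\gamma(\varphi,\sigma),e_j)&=\gamma(z_j,s_j(z))+O(\sqrt\delta).
\end{align*}
The convection term contributes $O(\sqrt\delta)$ by \eqref{e:v}, because $e_j$ is uniformly bounded. Together with \eqref{Ae} this yields
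\begin{equation}\label{dom:slow}
\dot z=-\LL\big(\LL z+\psi'(z)-\chi s(z)\big)+\gamma(z,s(z))+O(\sqrt\delta).
\end{equation}
In the time variable $t/\delta^2$, the system \eqref{dom:fast}--\eqref{dom:slow} has the form \eqref{sf} with $\tau_\delta=\delta^2$ and with $X$ the network field. Lemma \ref{lem:red} gives Proposition \ref{prop:dom}, and Theorem \ref{thm:CHB} is proved. \qed

\section{Proof of Theorem \ref{thm:INP} -- The inpainting model}\label{sec:INP}
Let $\FF_{\eps,\omega_0}$ be the family of semiflows \eqref{INP} obtained from all damaged binary images. We prove the following.

\begin{prop}\label{prop:inp}
For every $n$ there are $\kappa\in\N$ and $\eps_n>0$ such that, whenever $0<\eps<\eps_n$ and $\omega_0>\eps\kappa^2$, there is an $n$-rich cubic map $F$ with $F+M\in\RR(\FF_{\eps,\omega_0})$ for all linear $M$.
\end{prop}

This implies the theorem. Indeed, if the theorem failed for some $(X,U,r,\varrho)$, it would fail along a sequence $(\eps_j,\omega_{0,j})$ with $\eps_j\to0$ and $\omega_{0,j}/\eps_j\to\infty$. But the union of the corresponding families is universal by Propositions \ref{prop:inp} and \ref{prop:crit}, a contradiction.

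\subsection{Preparatory results}
In this section the $L^2$ product is normalised by $|\Omega|$. For $k\in\N^2$ the functions
\[
e_k=2\cos(k_1x_1)\cos(k_2x_2)=\frac12\sum_{\hat k}e^{\mathrm i\hat k\cdot x}
\]
are orthonormal. Here $\hat k$ runs over the four vectors $(\pm k_1,\pm k_2)$. Let $\kappa=5^{2j+1}$ and $\mathcal S=\{k\in\N^2:|k|^2=\kappa\}$. By Jacobi's two-square theorem $\mathcal S$ has $2j+2$ elements, and we fix $j$ so large that Lemma \ref{lem:rich} applies with $m=2j+2$. As $\kappa$ is not a square, $E:=\ker(A-\kappa)$ has the basis $(e_k)_{k\in\mathcal S}$. Let $P$ be the orthogonal projection onto $E$, and $Q=1-P$. The operator $\Lambda=(A-\kappa)^2$ satisfies \eqref{semi} with $W=Q\XX$ and $Z=Q(H^1)^*$. Inverses of $A-\kappa$ and $\Lambda$ are taken on the range of $Q$.

We call a finite linear combination of functions $e_q$ with $|q|>3\sqrt\kappa$ a \emph{high-frequency polynomial}. As in Zygmund's work \cite{Zyg}, we rely on an elementary fact:
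\begin{equation}\label{circle}
\parbox{0.8\textwidth}{a nonzero vector is the sum of two points of the circle $\{|k|^2=\kappa\}$ in at most one way, up to order.}
\end{equation}

\begin{lem}\label{lem:four}
\begin{enumerate}
\item[$(\mathrm a)$] For $z=\sum z_ke_k\in E$ we have $P(z^2)=0$ and $(z^3,e_k)=3|z|^2z_k-\frac34z_k^3$, where $|z|^2=\sum z_k^2$.
\item[$(\mathrm b)$] Every symmetric operator on $E$ is of the form $z\mapsto P(cz)$ for a cosine polynomial $c$.
\item[$(\mathrm c)$] Every antisymmetric operator on $E$ is the antisymmetric part of
\[
z\mapsto P\big(b\,(A-\kappa)^{-1}(az)\big)
\]
for some high-frequency polynomials $a$ and $b$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Three vectors of equal length with zero sum form an equilateral triangle, and there is none in $\mathbb Z^2$. So $P(z^2)=0$. By \eqref{circle}, for $i,j,k,l\in\mathcal S$ the product $(e_ie_j,e_ke_l)$ vanishes unless the indices are equal in pairs. Distinct elements of $\mathcal S$ differ in both coordinates, so $(e_k^2,e_l^2)=1$ for $k\neq l$, while $(e_k^2,e_k^2)=\frac94$. The formula follows.

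(b) Let $i,j\in\mathcal S$. By \eqref{circle}, $(e_{i+j}e_l,e_k)$ is positive if $\{k,l\}=\{i,j\}$ and zero otherwise. These matrices span the symmetric ones.

(c) If both entries of $q\in\N^2$ exceed $3\sqrt\kappa$, then $e_qe_l=\frac12\sum_{\hat l}e_{q+\hat l}$ for $l\in\mathcal S$. For distinct $i,j\in\mathcal S$ we therefore have
\[
\big(e_{q+i+j}(A-\kappa)^{-1}(e_qe_l),e_k\big)=\frac14\sum_{\hat l-\hat k=i+j}\frac1{|q+\hat l|^2-\kappa}.
\]
By \eqref{circle} this matrix has exactly two nonzero entries. They are $\frac14(|q+i|^2-\kappa)^{-1}$ at $(k,l)=(j,i)$ and $\frac14(|q+j|^2-\kappa)^{-1}$ at $(k,l)=(i,j)$, and they differ if $q\cdot(i-j)\neq0$. For each unordered pair choose such a vector $q=q_{ij}$, with mutual distances greater than $4\sqrt\kappa$. Put $a=\sum t_{ij}e_{q_{ij}}$ and $b=\sum e_{q_{ij}+i+j}$. Terms from different pairs do not interact, so the coefficients $t_{ij}$ can be chosen to produce any antisymmetric part.
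\end{proof}

\subsection{The relaxed problem}
After a rescaling of time, \eqref{INP} reads
\begin{equation}\label{relax}
\partial_t\varphi=-A\big(A\varphi+\eps^{-2}\psi'(\varphi)\big)-\omega\varphi+f,
\end{equation}
with $(\omega,f)=\eps^{-1}\omega_0\one_{\Omega\setminus D}\,(1,I)$. We first study \eqref{relax} with smooth coefficients $\omega$ and $f$.

For both potentials, $\psi''$ has a zero $r_*\in(0,1)$, and $\psi'''(r_*)$ and $\psi''''(r_*)$ are positive. For small $\eps$ define $r_\eps$ near $r_*$ by $\psi''(r_\eps)=-2\eps^2\kappa$, and set
\[
\beta_2=\frac{\psi'''(r_\eps)}{2\eps^2},\qquad \beta_3=\frac{\psi''''(r_\eps)}{6\eps^2},\qquad
F(z)=-\kappa\beta_3P(z^3)+2\kappa\beta_2^2P\big(z\,\Lambda^{-1}A(z^2)\big).
\]
Thus $F$ is a nonzero multiple of $F_1-tF_2$, where $F_1(z)=P(z^3)$, the map $F_2$ is independent of $\eps$, and $t=2\beta_2^2/\beta_3\to\infty$ as $\eps\to0$. By Lemmas \ref{lem:four}(a) and \ref{lem:rich}, $F_1$ is $n$-rich. For the same $\iota$, richness of $F_1-tF_2$ means that a matrix depending affinely on $t$ is surjective. One of its maximal minors is a polynomial in $t$ that is nonzero at $t=0$, so richness fails for at most finitely many $t$. Hence there is $\eps_n>0$ such that $F$ is $n$-rich for $\eps<\eps_n$. We fix such an $\eps$.

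Let $a,b$ be high-frequency polynomials, let $c$ be a cosine polynomial, and put $\tilde a=a/(2\beta_2)$. We choose
\begin{equation}\label{coef}
\begin{gathered}
\varphi_*=r_\eps+\delta\tilde a,\qquad \omega=\kappa^2+\delta(b-\kappa a)+\delta^2c,\\
f=\omega\varphi_*+A\big(A\varphi_*+\eps^{-2}\psi'(\varphi_*)\big),
\end{gathered}
\end{equation}
so that $\varphi_*$ is stationary. For $\varphi=\varphi_*+\delta u$ with $u$ bounded in $\XX$, Taylor expansion gives
\[
\partial_tu+\Lambda u=\delta N_1(u)+\delta^2N_2(u)+O_{(H^1)^*}(\delta^3),
\]
where
\begin{align*}
N_1(u)&=-\beta_2A(u^2)-(A-\kappa)(au)-bu,\\
N_2(u)&=-\beta_3A(u^3+3\tilde au^2+3\tilde a^2u)-cu.
\end{align*}
For $z\in E$ we have $PN_1(z)=0$, by Lemma \ref{lem:four}(a) and the choice of frequencies. So we may introduce coordinates $(z,w)\in E\times W$ by
\[
u=z+\delta\Lambda^{-1}N_1(z)+\delta^{3/2}w.
\]
Applying first $P$ and then $Q$ we obtain
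\begin{equation}\label{inp:sf}
\dot z=\delta^2\big(PDN_1(z)\Lambda^{-1}N_1(z)+PN_2(z)+O(\sqrt\delta)\big),\qquad \dot w+\Lambda w=O_Z(\sqrt\delta).
\end{equation}
Here $PDN_1(z)y=-2\kappa\beta_2P(zy)-P(by)$. Each term that is quadratic in $z$ contains exactly one factor $a$ or $b$. Its frequencies exceed $3\sqrt\kappa-2\sqrt\kappa$ in modulus, so it is annihilated by $P$. The cubic terms add up to $F(z)$, and the linear terms are
\[
Mz=P\big(b(A-\kappa)^{-1}(az)\big)+P\big(b\Lambda^{-1}(bz)\big)-3\kappa\beta_3P(\tilde a^2z)-P(cz).
\]
The last three terms are symmetric. By Lemma \ref{lem:four}, we can first choose $a$ and $b$, and then $c$, so that $M$ is any prescribed operator on $E$. Thus \eqref{inp:sf} has the form \eqref{sf} with $X=F+M$.

\subsection{Passing to binary images}
As $\delta\to0$, the pair $(\omega,f)$ in \eqref{coef} tends uniformly to $\kappa^2(1,r_\eps)$. Since $|r_\eps|<1$ and $\kappa^2<\omega_0/\eps$, for small $\delta$ it takes values in the triangle with vertices $(0,0)$ and $\eps^{-1}\omega_0(1,\pm1)$. These vertices are the values of $(\omega,f)$ on a damaged pixel and on known pixels of the two colours.

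Divide $\Omega$ into small squares, divide each of them into much smaller pixels, and distribute the three pixel types in proportion to the barycentric coordinates of the mean of $(\omega,f)$ on the square. This gives damaged binary images whose coefficients $(\omega^l,f^l)$ converge to $(\omega,f)$ weakly-$*$ in $L^\infty$ as $l\to\infty$. The set of products $\varphi\zeta$ with $\varphi\in B_\XX$ and $\zeta\in B_{H^1}$ is precompact in $L^1$. Hence the affine map
\[
\XX\ni\varphi\mapsto(f^l-f)-(\omega^l-\omega)\varphi\in(H^1)^*
\]
tends to zero in norm. For each $\delta$ choose $l$ so large that this norm is at most $\delta^4$. This changes the equation for $u$ by $O_{(H^1)^*}(\delta^3)$. So \eqref{inp:sf} also holds, in the same coordinates, for the inpainting equation with this image. Lemma \ref{lem:red} gives $F+M\in\RR(\FF_{\eps,\omega_0})$, which proves Proposition \ref{prop:inp} and Theorem \ref{thm:INP}. \qed

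\begin{rem}
In this construction $|D|/|\Omega|$ is close to $1-\eps\kappa^2/\omega_0$. So if $\omega_0$ may be chosen as well, every dynamics is obtained with a damaged region of arbitrarily small area. By contrast, for $D=\emptyset$ the mean of $\varphi$ relaxes exponentially to that of $I$, and at this mean \eqref{INP} is an $H^{-1}$ gradient flow.
\end{rem}

\section{Proof of Lemma \ref{lem:IM} -- Invariant manifolds}\label{sec:IM}
We follow the classical Lyapunov--Perron method. Constants $C$ depend only on $M_0,\beta,U,U'$ and $r$. Multiplying $f$ and $G$ by a cutoff in $x$, supported in $U$ and equal to one near $\overline{U'}$, we may assume that they are defined on $\R^n\times B_W$ with $C^{r+1}$ norms at most $C\delta_0$.

\paragraph{Existence.} Let $\mathcal H$ be the set of maps $H:\R^n\to W$ with $\|H\|_{C^r}\le\frac14$ whose $r$-th derivative has Lipschitz constant at most $\frac14$. By interpolation, $\mathcal H$ is complete in the supremum norm. For $H\in\mathcal H$ let $x_H(t,x_0)$ be the flow of $f(x,H(x))$. By Gronwall's inequality, its derivatives in $x_0$ of orders $1,\dots,r$, and the Lipschitz constant of the last one, are bounded by $Ce^{C\delta_0|t|}$. Likewise $|x_H-x_{\tilde H}|\le Ce^{C\delta_0|t|}\|H-\tilde H\|_{C^0}$. Define
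\[
(\mathcal TH)(x_0)=\int_0^\infty e^{-t\Lambda}G\big(x_H(-t,x_0),H(x_H(-t,x_0))\big)\,\mathrm dt.
\]
By \eqref{semi} and the chain rule, both the $C^{r,1}$ norm of $\mathcal TH$ and the Lipschitz constant of $\mathcal T$ in the supremum norm are at most
\[
C\delta_0\int_0^\infty t^{-7/8}e^{-(\beta-C\delta_0)t}\,\mathrm dt.
\]
For small $\delta_0$, $\mathcal T$ is therefore a contraction of $\mathcal H$. If $H$ is its fixed point, then $w(t)=H(x_H(t,x_0))$ satisfies the variation of constants formula. This is property (a) of Definition \ref{def:real}.

\paragraph{Attraction.} Let $(x,w)$ be a solution and $d(t)=\|w(t)-H(x(t))\|_W$. Fix $T$ with $M_0e^{-\beta T}\le\frac14$. For $t\le T$, let $\bar x$ be the solution of $\dot{\bar x}=f(\bar x,H(\bar x))$ with $\bar x(t)=x(t)$. Gronwall's inequality gives $|x-\bar x|\le C\delta_0\sup_{[0,t]}d$ on $[0,t]$. Subtracting the variation of constants formulas for $w$ and $H(\bar x)$, we find
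\[
d(t)\le M_0e^{-\beta t}d(0)+C\delta_0\sup_{[0,t]}d .
\]
If $C\delta_0\le1/(8M_0)$, it follows that $d\le2M_0d(0)$ on $[0,T]$ and $d(T)\le\frac12d(0)$. So a solution with $d(0)<1/(8M_0)$ stays in $\{\|w\|_W\le\frac12\}$, is global, and satisfies $d(t)\le C2^{-t/T}d(0)$. Its first component solves
\[
\dot x=f(x,H(x))+e(t),\qquad |e(t)|\le C2^{-t/T}d(0).
\]
Now let $\KK\subset U'$ be an attractor of $f(x,H(x))$. Near $\KK$ there is a smooth function $V\geq0$ that vanishes exactly on $\KK$ and has negative derivative along this field outside $\KK$, see \cite{Wil}. Each small sublevel set of $V$ remains forward invariant if $\sup|e|$ is small enough, and $V(x(t))\to0$ because $e(t)\to0$. These orbits stay in $U'$, where the cutoff is inactive. Hence $\Phi(\KK)$ is an attractor of the original system, which is property (b). \qed

\end{document}
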